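\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sys}{\mathrm{sys}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Circle actions and the Hofer--Zehnder capacity]{Circle actions and the Hofer--Zehnder capacity of codisk bundles of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bimmermann and Sohn showed that the Hofer--Zehnder capacity of the unit codisk bundle of an ellipsoid in $\R^3$ is the minimum of twice the systole and the length of a shortest closed geodesic of index three. We give a short proof. For the lower bound we write down a Hamiltonian whose variables separate. For the upper bounds we use circle actions to embed the codisk bundle into two ruled symplectic four-manifolds, where the classical Hofer--Viterbo estimate applies. The proof uses no limits of billiard trajectories, neck-stretching, symplectic homology or string topology.
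\end{abstract}

\maketitle

\section{Introduction}

Call a smooth function $H\ge0$ on a symplectic manifold $V$ \emph{admissible} if it is zero on some nonempty open set, equals $\max H$ off a compact subset of the interior, and has no nonconstant periodic orbit of period at most $1$. The Hofer--Zehnder capacity $c_{HZ}(V)$ is the supremum of $\max H$ over admissible functions. It is monotone under symplectic embeddings of codimension zero and scales linearly with the symplectic form.

\medskip\noindent\textbf{Codisk bundles.}
We consider the unit codisk bundle $(D^*E,\dd\lambda)$ of the ellipsoid
\[
E=\Bigl\{\frac{x^2}{a^2}+\frac{y^2}{b^2}+\frac{z^2}{c^2}=1\Bigr\},\qquad a\ge b\ge c>0.
\]
For the round sphere its capacity was found by Bimmermann \cite{Bim24}. For ellipsoids of revolution, Ferreira, Ramos and Vicente \cite{FRV23} computed the Gromov width using embedded contact homology. The capacity for arbitrary $a,b,c$ is due to Bimmermann and Sohn \cite{BS26}, and our purpose is to reprove their theorem.

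\medskip\noindent\textbf{The theorem.}
Let $\gamma_x,\gamma_y,\gamma_z$ be the ellipses cut out by the planes $x=0$, $y=0$, $z=0$, and let $\ell_x\le\ell_y\le\ell_z$ be their lengths. Using the intrinsic distance, put
\[
P=(a,0,0),\qquad P'=(0,b,0),\qquad \ell_*=4\operatorname{dist}(P,P').
\]
As in \cite[Sec.~3.4]{BS26}, a possibly degenerate closed geodesic is said to have \emph{index three} if its Morse index and reduced nullity satisfy $\operatorname{ind}\le3\le\operatorname{ind}+\operatorname{nul}$. We write $\sys$ for the length of a shortest closed geodesic.

\begin{bigthm}[Bimmermann--Sohn]\label{main}
Let $a\ge b\ge c>0$, and let $\eta$ be a shortest closed geodesic of index three on $E$. Then
\[
c_{HZ}(D^*E)=\min\{\ell(\eta),\,2\,\sys\}.
\]
Moreover $\sys=\ell_x$ and $\ell(\eta)=\ell_*$. One can take for $\eta$ either $\gamma_z$ or a simple closed geodesic that turns once about the $z$-axis and crosses $\gamma_z$ four times.
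\end{bigthm}

If $b>c$, this geodesic has Morse index exactly $3$, so the theorem also holds with the strict reading of the index condition. For $b=c$ the nullity has to be counted, as the round sphere shows.

\medskip\noindent\textbf{Structure of the proof.}
Like \cite{BS26}, we prove one lower and two upper bounds. There the three bounds come from billiards on a singular table, from neck-stretching for Floer spheres, and from the product on symplectic homology. Here each comes from an elementary construction. Holomorphic curves enter only through the following classical estimate for closed manifolds.

\begin{theorem}[Hofer--Viterbo \cite{HV92}, Lu \cite{Lu06}]\label{HV}
Let $(M,\omega)$ be a closed connected symplectic four-manifold, $F\subset M$ an embedded symplectic sphere with $F\cdot F=0$, and $S\subset M$ a closed oriented surface with $S\cdot F\ne0$. Then $c_{HZ}(V)\le\omega(F)$ for every compact submanifold $V\subset M\setminus S$ of codimension zero with connected boundary.
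\end{theorem}

In detail, \cite[(1.7) and Thm.~1.13]{Lu06} bound $c_{HZ}(V)$ by the area of any class having a nonzero Gromov--Witten invariant with a point and $[S]$ among its constraints. For a generic almost complex structure, exactly one sphere of class $[F]$ passes through a generic point \cite{McD90,Wen18}. So the invariant of $[F]$ with constraints $\mathrm{pt},[S],[S]$ is $(S\cdot F)^2\neq0$.

\medskip\noindent\textbf{A separable wall, Step 1.}
We slit $E$ between two umbilics, an idea taken from \cite{BS26}. We then surround the slit by a potential wall that respects Jacobi's separation of variables, so that the periodic orbits can be read off from two planar phase portraits. For surfaces of revolution, walls that preserve integrability appear in \cite{FRV23}.

\begin{proposition}\label{lower}
If $a>b>c$, then $c_{HZ}(D^*E)\ge\min\{\ell_*,2\ell_x\}$.
\end{proposition}

\noindent\textbf{A periodic flow, Step 2.}
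On the cotangent bundle of the round unit sphere, with longitude $\varphi$, put
\[
N=2\pi|p|,\qquad J=2\pi\,p(\partial_\varphi).
\]
Off the zero section, $(J,N)$ is the moment map of an effective action of $\R^2/\Z^2$, with image in the cone $|J|\le N$. This picture is standard; see \cite{AH26} for a recent use.

\begin{proposition}\label{round}
If $a>b>c$, then $D^*E$ embeds symplectically into $\{N<R\}$ for every $R>\ell_*$, and $c_{HZ}(D^*E)\le\ell_*$.
\end{proposition}

The main point is that the sum of the two action variables of $E$ is smooth across the singular levels and generates a circle action. (For smooth combinations of nonsmooth actions on other ellipsoids, see \cite{DD06}.) A deformation argument going back to Weinstein \cite{Wei75} conjugates this sum to $N$; compare \cite[Thm.~B.1]{ABHS17} and the remark on Zoll metrics in \cite[Sec.~1]{FRV23}. This settles the case $\eta=\gamma_z$. In the other case two thin spikes stick out of $\{N\le\ell_*\}$. We push them in by adapting an embedding of Cristofaro-Gardiner and Hind \cite{CGH23}, which in turn builds on \cite{BH11,GHR22}.

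\medskip\noindent\textbf{Rotating a sweepout, Step 3.}
A sweepout by short circles gives a circle action with small moment map. Circle actions on the base were used earlier to prove finiteness of the capacity, for instance in \cite{Mac03}.

\begin{proposition}\label{sweep}
Let $g$ be a Riemannian metric on $S^2$ for which every circle of latitude has length at most $r$. Then $D^*_gS^2$ embeds symplectically into $\{|J|\le r\}$, and $c_{HZ}(D_g^*S^2)\le2r$.
\end{proposition}

Appendix~\ref{appA} proves a calculus lemma about the action integrals. Appendix~\ref{appB} identifies $\ell_*$ and $\ell_x$ with $\ell(\eta)$ and $\sys$; Morse indices occur nowhere else in the proof. No result of \cite{BS26} is used. We do not reprove the index-three bound obtained there for general metrics of positive curvature.

\section{Step 1: A separable wall}\label{step1}

\subsection{Separation of variables}\label{sep}
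In this section and the next, $a>b>c$. We begin with Jacobi's description of the geodesics \cite[Sec.~3.5]{Kli95}. For $(\theta_1,\theta_2)\in(\R/2\pi\Z)^2$ set
\begin{gather*}
u=c^2\cos^2\theta_1+b^2\sin^2\theta_1,\qquad v=b^2\cos^2\theta_2+a^2\sin^2\theta_2,\\
(x,y,z)=\Bigl(a\cos\theta_2\sqrt{\tfrac{a^2-u}{a^2-c^2}},\ \ b\cos\theta_1\sin\theta_2,\ \ c\sin\theta_1\sqrt{\tfrac{v-c^2}{a^2-c^2}}\Bigr).
\end{gather*}
This presents $E$ as the quotient of the torus by $\sigma(\theta_1,\theta_2)=(\pi-\theta_1,-\theta_2)$, branched over the four umbilics $u=v=b^2$. The points $P,P'$ have coordinates $(0,0)$ and $(0,\pi/2)$. The metric is
\[
(v-u)(\dd q_1^2+\dd q_2^2),\qquad \dd q_1=\sqrt{\tfrac{u}{a^2-u}}\,\dd\theta_1,\quad \dd q_2=\sqrt{\tfrac{v}{v-c^2}}\,\dd\theta_2 .
\]
Away from the umbilics, the geodesic flow on $|p|=1$ is therefore a time change of the flow of $(p_1^2+u)+(p_2^2-v)$. We call the time of the latter flow $\tau$. The quantity
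\begin{equation}\label{h}
h=p_1^2+u=v-p_2^2\in[c^2,a^2]
\end{equation}
is conserved, and the length of a geodesic arc is $\int|p_1\dd q_1|+\int|p_2\dd q_2|$. We extend $h$ to be constant along rays in the fibers. In terms of the unit velocity it is Joachimsthal's integral
\begin{equation}\label{joa}
h=a^2b^2c^2\Bigl(\frac{x^2}{a^4}+\frac{y^2}{b^4}+\frac{z^2}{c^4}\Bigr)\Bigl(\frac{\dot x^2}{a^2}+\frac{\dot y^2}{b^2}+\frac{\dot z^2}{c^2}\Bigr),
\end{equation}
so it is smooth over the umbilics too. There it equals $b^2$.

If $h<b^2$, then $q_1$ is trapped in one of two wells and $q_2$ winds monotonically. If $h>b^2$, the roles are reversed. In both cases $\sigma$ exchanges the two wells, so closed orbits lift to closed orbits on the torus. The levels $h=c^2$ and $h=a^2$ correspond to $\gamma_z$ and $\gamma_x$. Every level with $h\ne a^2,b^2,c^2$ consists of two tori, each the product of a closed curve in $(q_1,p_1)$ and one in $(q_2,p_2)$. These two curves have actions and $\tau$-periods
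\[
I_1(h)=\oint\sqrt{(h-u)_+}\,\dd q_1,\qquad I_2(h)=\oint\sqrt{(v-h)_+}\,\dd q_2,\qquad T_1=I_1',\qquad T_2=-I_2',
\]
where the integrals run over the full coordinate circles. The limits $T_1(c^2)$ and $T_2(a^2)$ are the periods of small oscillations. Put
\[
I=I_1+I_2,\qquad K=2I_1+I_2 .
\]
Then $I(c^2)=K(c^2)=\ell_z$, $I(b^2)=\ell_y$, $I(a^2)=\ell_x$ and $K(a^2)=2\ell_x$.

\begin{lemma}\label{actions}
\begin{enumerate}
\item[(a)] $I$ extends to a smooth function of $(h,a,b,c)\in(0,\infty)^4$ with value $2\pi$ at $(1,1,1,1)$. It satisfies $I'<0$; that is, $T_1<T_2$.
\item[(b)] $K$ is strictly convex on $[c^2,b^2]$, and $K'(h)\to+\infty$ as $h\uparrow b^2$.
\item[(c)] For $m>n\ge1$, the function $\sqrt h\,(mI_1+nI_2)'$ is decreasing on $(b^2,a^2]$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{appA}. By (b), the restriction of $K$ to $[c^2,b^2]$ has a unique minimum point $h_0$, and $h_0<b^2$. From now on $\eta$ denotes the following closed geodesic, of length $K(h_0)$.
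\begin{itemize}
\item If $h_0=c^2$, then $\eta=\gamma_z$.
\item If $h_0>c^2$, then $\eta$ is a geodesic through $P$ with $h=h_0$. Here $2T_1-T_2=K'(h_0)=0$, so $\eta$ closes up after one turn of $q_2$ and two oscillations of $q_1$. Thus it is simple and crosses $\gamma_z$ four times.
\end{itemize}
In both cases a quarter of $\eta$ joins $P$ to $P'$, and this arc is minimizing. Indeed, a geodesic through $P$ has $h<b^2$ unless it is $\gamma_y$, which misses $P'$. On the way to $P'$, the coordinate $q_2$ makes at least a quarter turn and, if $h>c^2$, the coordinate $q_1$ makes at least half an oscillation. So the length is at least $I_1/2+I_2/4=K(h)/4$.

By (c), the minimum of $K$ on $[b^2,a^2]$ is attained at an endpoint. Altogether,
\begin{equation}\label{min}
\ell(\eta)=K(h_0)=\ell_*,\qquad \min_{[c^2,a^2]}K=\min\{\ell_*,2\ell_x\}.
\end{equation}

\subsection{Proof of Proposition~\ref{lower}}
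Let $L=\{\theta_1=\pi/2\}$, the arc of $\gamma_y$ between the two northern umbilics. Take $\eps>0$ so small that $u$ is a concave function of $q_1$ within $q_1$-distance $\eps$ of $\theta_1=\pi/2$. A \emph{wall} is a smooth function $W$ of this distance that tends to $+\infty$ at $0$, has negative derivative on $(0,\eps)$, and vanishes from $\eps$ on. Given a wall, put
\[
H=|p|^2+\frac{W}{v-u}\qquad\text{on }T^*(E\setminus L).
\]
This function is smooth and proper, and $\{H\le1\}\subset D^*E$.

\smallskip\noindent\textbf{Claim.} Every nonconstant periodic orbit of $\sqrt H$ in $\{H>0\}$ has period at least $\min K-4a\eps$.

\smallskip
The proposition follows from the claim. Choose $f$ zero near $0$ and constant from some point below $1$ on, with $0\le f'<\min K-4a\eps$. Then $f(\sqrt H)$, extended by its maximum, is admissible on $D^*E$. Its maximum can be made arbitrarily close to $\min K-4a\eps$. Now let $\eps\to0$ and use \eqref{min}.

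\begin{proof}[Proof of the claim]
Rescaling $p$ takes an orbit on $H=e$ to an orbit of the same period on $H=1$ for the wall $W/e$. So assume $H=1$. Then $\lambda(X_{\sqrt H})=|p|^2\le1$, and the period is at least the action $\int\lambda$. The variables separate as before, with $u$ replaced by $U=u+W$ in \eqref{h}. Let
\[
\tilde I_1(h)=\oint\sqrt{(h-U)_+}\,\dd q_1\ \ge\ I_1(h)-2a\eps .
\]
It suffices to show that the action is at least $2\tilde I_1(h)+I_2(h)$.

\emph{Case $h>b^2$.} The coordinate $q_1$ runs from one side of the wall to the other and back at least once, contributing $2\tilde I_1$. The coordinate $q_2$ contributes at least $I_2$.

\emph{Case $h<b^2$.} The coordinate $q_2$ makes $n\ge1$ turns, contributing $nI_2$. This suffices if $h=c^2$. Otherwise $q_1$ makes $m$ oscillations, contributing $m\tilde I_1$. Their $\tau$-period $\tilde T_1$ is the sum, over the two sides of the well, of
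\[
\int_{c^2}^h\frac{\dd w}{|U'|\sqrt{h-w}},
\]
where $U'$ is evaluated at the point with $U=w$. If the wall moves this point, it moves it toward the bottom of the well, within the region where $u$ is concave. There $u$ is steeper, and $W'$ has the same sign as $u'$. Hence $\tilde T_1\le T_1<T_2$, and $m\tilde T_1=nT_2$ forces $m\ge2$.

\emph{Case $h=b^2$.} The curve $p_1^2+U=b^2$ is a figure eight with its saddle at $\theta_1=-\pi/2$, and each lobe has action $\tilde I_1$. The curve $v-p_2^2=b^2$ consists of saddles at $\theta_2=0,\pi$ and four arcs joining one to the other, each of action $I_2/2$. So the orbit is a chain of excursions between southern umbilics, during each of which a coordinate either rests at a saddle or traverses one lobe or arc.

If a coordinate rests during some excursion, the orbit is the one running back and forth along $\gamma_y\setminus L$. It traverses two lobes and two arcs, so its action is $2\tilde I_1+I_2$. Otherwise every excursion has action $\tilde I_1+I_2/2$ and leads from one southern umbilic to the other, so there are at least two excursions.
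\end{proof}

\section{Step 2: A periodic flow}

We work on the complement of the zero section in $T^*S^2$, and identify $E$ with $S^2$ by the diagonal linear map. \emph{Homogeneous} means positively homogeneous of degree one in $p$. A \emph{homogeneous isotopy} is the flow of a time-dependent homogeneous Hamiltonian. Such a flow is complete, since it covers a flow on the compact cosphere bundle. If it carries $D^*E$ into $\{N<R\}$, then cutting off the Hamiltonian close enough to the zero section yields a symplectic embedding of all of $D^*E$ into $\{N<R\}$, because the image of the complement of $D^*E$ does not change.

\subsection{The sum of the actions}

\begin{lemma}\label{zoll}
The time-one map $\Psi$ of some homogeneous isotopy satisfies $\bigl(|p|_E\,I(h)\bigr)\circ\Psi=N$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $N_t$ be the function $|p|\,I(h)$ of the ellipsoid with semi-axes $(1-t)(1,1,1)+t(a,b,c)$. By \eqref{joa} and Lemma~\ref{actions}(a), this is a smooth family of homogeneous functions with $N_0=N$. For $t>0$, the functions $|p|I_1(h)$ and $|p|I_2(h)$ are the integrals of $\lambda$ over the two circles of each regular invariant torus. They are thus action variables, and their flows commute and have period one. The regular tori are dense, so the flow $\phi_t^s$ of their sum $N_t$ satisfies $\phi^1_t=\mathrm{id}$ everywhere. This also holds for $t=0$.

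Fix a covector $\xi$. The loop $s\mapsto\phi_t^s(\xi)$ is a critical point of the functional $\int\lambda-\int N_t\,\dd s$, and the critical value is $0$ by homogeneity. Differentiating in $t$ gives $\int_0^1\dot N_t\circ\phi_t^s\,\dd s=0$. Integrating by parts, we see that the homogeneous function
\[
f_t=\int_0^1s\,\dot N_t\circ\phi_t^s\,\dd s
\]
satisfies $\dd f_t(X_{N_t})=\dot N_t$. Equivalently, $\dot N_t+\dd N_t(X_{f_t})=0$. So the isotopy $\Psi_t$ generated by $f_t$ satisfies $N_t\circ\Psi_t=N$.
\end{proof}

\subsection{Pushing in the spikes}
We need two standard facts.

\emph{Lifting.} Suppose that a positive homogeneous function $Q$ generates a free $\R/\Z$-action on an open cone. Let $\pi$ be the projection of the cone to the reduced surface $\{Q=1\}/S^1$. If $f_t$ is a compactly supported Hamiltonian on this surface, then $Q\cdot(f_t\circ\pi)$, extended by zero, generates a homogeneous isotopy. It preserves $Q$ and covers the isotopy of $f_t$.

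\emph{Moving disks.} A \emph{nest} is a finite sequence of smooth closed disks, each in the interior of the next. By Moser's argument, two nests with the same areas in an open disk are related by a compactly supported Hamiltonian isotopy. The same holds in a sphere for two pairs of disjoint nests.

\begin{lemma}\label{spikes}
Let $A,B>0$, $C<2A$ and $R>A+B$. A homogeneous isotopy carries
\[
X=\{N\le A\}\cup\{N-|J|\le B,\ \ 2N-|J|\le C\}
\]
into $\{N\le R\}$.
\end{lemma}

\begin{proof}
Put $Q=2N-|J|$ and $s=(N-|J|)/Q\in[0,\frac12]$, so that $N=(1-s)Q$. We may assume $R<C$, since otherwise $X\subset\{N\le R\}$. The function $Q$ generates a free circle action on each of the cones $\{\pm J>0\}$. On the reduced surface, $s\in[0,\frac12)$ is the moment map of the remaining effective circle action. So this surface is an open disk, and $s$ is the area enclosed by a level circle. We make the same construction on both cones.

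Since $C<2A$, the disk $\Delta=\{s<1-A/C\}$ lies in the reduced surface. For $R\le k\le C$ it contains
\[
\Delta_k=\{s\le1-R/k\}\qquad\text{and}\qquad G_k=\{B/k<s<1-A/k\}.
\]
Both sets grow with $k$. The annulus $G_k$ has area $1-(A+B)/k$, which exceeds the area of the disk $\Delta_k$. Choose $R=k_0<\dots<k_n=C$ so finely that $\Delta_{k_j}$ has smaller area than $G_{k_{j-1}}$ for all $j\ge1$. Removing one fixed radius turns the $G_k$ into an increasing family of open disks. We can therefore choose, one after another, disks $D_j\subset G_{k_{j-1}}$ that form a nest and have the same areas as the $\Delta_{k_j}$. Take a Hamiltonian isotopy supported in $\Delta$ whose time-one map $\Phi$ sends $D_j$ to $\Delta_{k_j}$. Then
\[
\Phi^{-1}(\Delta_k)\subset G_k\qquad\text{for }R<k\le C.
\]

Lift this isotopy, and let $\xi\in X$ and $k=Q(\xi)$. If $s(\xi)\ge1-A/C$, then $\xi$ is fixed. It also has $N\le A$, since otherwise $k\le C$ and $N=(1-s)k\le A$ after all. If $s(\xi)<1-A/C$, then $k\le C$ on both parts of $X$. Suppose the image of $\xi$ had $N>R$. Then $k>R$ and the image projects into $\Delta_k$, so $\xi$ projects into $G_k$. This says that $N-|J|>B$ and $N>A$ at $\xi$, contradicting $\xi\in X$.
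\end{proof}

\subsection{Proof of Proposition~\ref{round}}
By Lemma~\ref{zoll} we may identify $|p|_EI(h)$ with $N$. Then $h$ is invariant under the flow of $N$, and
\[
D^*E=\{N\le I(h)\}.
\]
If $h_0=c^2$, this set lies in $\{N\le\ell_*\}$ because $I$ is decreasing. So assume $h_0>c^2$.

The reduced surface $\Sigma=\{N=1\}/S^1$ is the sphere of oriented great circles. On it, $J/N\in[-1,1]$ is the moment map of the rotation. Hence for $0<\mu<1$ the set $\{1-|J|/N\le\mu\}$ consists of two disks of area $\mu$.

For $c^2<t<b^2$, the set $\{h\le t\}\subset\Sigma$ also consists of two disks, each of area $\mu(t)=I_1(t)/I(t)$. To see this, note that by \eqref{h} its preimage in $\{N=1\}$ consists of two solid tori, distinguished by the sign of $p_2$. Each projects to a region of the sphere $\Sigma$ bounded by one circle, hence to a disk. The slice $\{\theta_2=0\}$ is a meridian disk, and $\lambda$ integrates to $\mu(t)$ over its boundary. The orbits of $N$ on the boundary torus wind once in $\theta_2$, so the meridian disk projects with degree $\pm1$. Stokes' theorem gives the area.

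Given $\eps>0$, choose $c^2=t_0<\dots<t_n=h_0$ so finely that $I(t)\mu(t_j)\le I_1(t)+\eps$ for $t\in[t_{j-1},t_j]$. After moving disks in $\Sigma$ and lifting, we may assume that
\[
\{h\le t_j\}=\{N-|J|\le\mu(t_j)N\},\qquad j=1,\dots,n.
\]
A point of $D^*E$ with $h\ge h_0$ has $N\le I(h_0)$. A point of $D^*E$ with $h\le h_0$ has
\[
N-|J|\le I_1(h)+\eps\le I_1(h_0)+\eps,\qquad 2N-|J|\le K(h)+\eps\le\ell_z+\eps,
\]
since $K$ decreases on $[c^2,h_0]$. Thus $D^*E\subset X$ for
\[
A=I(h_0),\qquad B=I_1(h_0)+\eps,\qquad C=\ell_z+\eps.
\]
Here $A+B=\ell_*+\eps$. Moreover $A\ge\ell_y>4a$ and $\ell_z\le2\pi a$, so $C<2A$ for small $\eps$. Lemma~\ref{spikes} now provides the embedding.

Finally, $\{N<R\}$ is symplectomorphic to the complement of the diagonal in $S^2\times S^2$, with both factors of area $R$; see for instance \cite{Bim24}. Apply Theorem~\ref{HV} with $F=S^2\times\{\mathrm{pt}\}$ and $S$ the diagonal. It gives $c_{HZ}(D^*E)\le R$ for every $R>\ell_*$.\qed

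\section{Step 3: Rotating a sweepout}

\subsection{Proof of Proposition~\ref{sweep}}
Let $\rho$ be the Euclidean distance from the polar axis. The speed $|\partial_\varphi|_g$ lies between two positive multiples of $\rho$. On each circle of latitude, let $\varphi\mapsto\chi(\varphi)$ be the increasing reparametrization to constant $g$-speed with $\chi(0)=0$. It depends smoothly on the circle, and $\chi'$ is uniformly bounded. Let $\beta(\rho)\in[0,1]$ be smooth, zero near $0$, and equal to $1$ for $\rho\ge\rho_0$. The maps
\[
\varphi\mapsto(1-\beta)\varphi+\beta\chi(\varphi)
\]
fit together to a diffeomorphism of $S^2$. After pulling back $g$ by it, we have $2\pi|\partial_\varphi|_g\le r$ wherever $\rho\ge\rho_0$. We also have $|\partial_\varphi|_g\le\mathrm{const}\cdot\rho$ everywhere, with a constant independent of $\beta$. For small $\rho_0$, therefore, $2\pi|\partial_\varphi|_g\le r$ on all of $S^2$. This means that $D^*_gS^2\subset\{|J|\le r\}$.

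Now let $r'>r$, and choose $R>r'$ with $N<R$ on $D_g^*S^2$. Perform symplectic cuts \cite{Ler95} on $T^*S^2$ along $N=R$ and $J=\pm r'$, keeping the part that contains the zero section. The four new corners $(\pm r',r')$ and $(\pm r',R)$ of the moment image satisfy the Delzant condition. So the result is a closed symplectic manifold containing $D_g^*S^2$.

The sphere $F$ over the edge $N=R$ has area $2r'$. It has self-intersection $0$, because the two adjacent edges are parallel. The sphere $S$ over the edge $J=r'$ meets $F$ once, transversally, and misses $D^*_gS^2$. Theorem~\ref{HV} gives $c_{HZ}(D_g^*S^2)\le2r'$.\qed

\subsection{Proof of Theorem~\ref{main}}
The sections of $E$ by the planes $x=\mathrm{const}$ are scaled-down copies of $\gamma_x$. Taking the $x$-axis as polar axis, Proposition~\ref{sweep} gives $c_{HZ}(D^*E)\le2\ell_x$. Together with Propositions~\ref{lower} and~\ref{round}, this proves
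\[
c_{HZ}(D^*E)=\min\{\ell_*,2\ell_x\}
\]
for $a>b>c$. A $(1+\eps)$-bi-Lipschitz change of metric changes either side by a factor of at most $1+\eps$, so the formula extends to all $a\ge b\ge c$. Proposition~\ref{index} below translates it into the statement of the theorem.\qed

\appendix

\section{The action integrals}\label{appA}

\begin{proof}[Proof of Lemma~\ref{actions}]
(a) Let $\Pi(\zeta)=(\zeta-a^2)(\zeta-b^2)(\zeta-c^2)$. With $u$ and $v$ as integration variables,
\[
I_1=2\int_{c^2}^{\min(h,b^2)}\Bigl|\frac{\zeta(\zeta-h)}{\Pi(\zeta)}\Bigr|^{1/2}\dd\zeta,\qquad
I_2=2\int_{\max(h,b^2)}^{a^2}\Bigl|\frac{\zeta(\zeta-h)}{\Pi(\zeta)}\Bigr|^{1/2}\dd\zeta .
\]
The branch of $\sqrt{(\zeta-h)/\Pi(\zeta)}$ asymptotic to $1/\zeta$ is holomorphic off these two intervals. It has argument $-\pi/2$ on the upper edge of each. Hence
\begin{equation}\label{contour}
I=\frac1i\oint\sqrt\zeta\,\sqrt{\frac{\zeta-h}{\Pi(\zeta)}}\,\dd\zeta
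\end{equation}
along a positively oriented circle in the right half-plane that encloses $h,a^2,b^2,c^2$. The right side is smooth in all four parameters, and equals $2\pi$ when they are all $1$. Differentiate in $h$ and deform the contour onto the two sides of the negative real axis. The integrand is then $O(|\zeta|^{-3/2})$ at infinity, and we obtain
\begin{equation}\label{Iprime}
I'(h)=-\int_0^\infty\sqrt{\frac{s}{(s+h)(s+a^2)(s+b^2)(s+c^2)}}\,\dd s<0 .
\end{equation}

(b) By \eqref{Iprime}, $I'$ is strictly increasing. For $h<b^2$,
\[
I_1'(h)=\int_0^1\psi\bigl(c^2+t(h-c^2)\bigr)\frac{\dd t}{\sqrt{t(1-t)}},\qquad \psi(\zeta)=\sqrt{\frac{\zeta}{(a^2-\zeta)(b^2-\zeta)}} .
\]
This increases with $h$ and diverges as $h\uparrow b^2$. Now use $K=I+I_1$.

(c) Write $mI_1+nI_2=nI+(m-n)I_1$. The function $\sqrt h\,I'$ is decreasing by \eqref{Iprime}, since $h/(s+h)$ is increasing. For $h>b^2$, the function $\sqrt h\,I_1'=\frac12\oint\sqrt{h/(h-u)}\,\dd q_1$ is decreasing too.
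\end{proof}

\section{Morse indices}\label{appB}

Here we allow $a\ge b\ge c$. If exactly two semi-axes agree, the coordinates of Section~\ref{sep} reduce to latitude and longitude about the axis of revolution, and the level $h=b^2$ consists of the meridians. The description of the other levels is unchanged. So are Lemma~\ref{actions} and its proof: \eqref{contour} persists by continuity, and one of (b), (c) is void. If $b=c$, we put $h_0=c^2$ and $\eta=\gamma_z$. In all cases $\ell(\eta)=\ell_*$.

For $a>b>c$ we use the classical fact that the only closed geodesics on the level $h=b^2$, that is, through an umbilic, are the iterates of $\gamma_y$ \cite[Sec.~3.5]{Kli95}.

\begin{proposition}\label{index}
The geodesic $\eta$ is a shortest closed geodesic of index three, and its Morse index is exactly $3$ if $b>c$. Moreover $\sys=\ell_x$.
\end{proposition}

\begin{proof}
Great circles on the round sphere have index $1$ and nullity $2$, so assume $a>c$. Let $\kappa$ be the Gaussian curvature along a closed geodesic. The index and the nullity count the negative and the zero periodic eigenvalues of $-\partial_s^2-\kappa$. These satisfy $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots$, and the eigenfunctions of $\lambda_{2j-1}$ and $\lambda_{2j}$ have exactly $2j$ zeros \cite[Ch.~8]{CL55}. Index three means $\lambda_2\le0\le\lambda_3$.

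\smallskip\noindent\emph{The principal ellipses.}
Consider $\gamma_z$ if $b>c$, or the iterate $\gamma_x^m$ if $a>b$. The normal Jacobi fields are $\sqrt{v-u}$ times the small oscillations of the trapped coordinate, which are harmonic in $\tau$. The number of oscillations along the geodesic is $\nu=T_2/T_1$, respectively $\nu=mT_1/T_2$. By Sturm comparison,
\begin{equation}\label{sign}
\lambda_{2j-1}\text{ and }\lambda_{2j}\text{ have the sign of }j-\nu .
\end{equation}
Along $\gamma_y$ we have $\kappa=(abc)^{-2}(x^2/a^4+z^2/c^4)^{-2}$. So for fixed $a,c$, every eigenvalue increases strictly with $b$. For $b=c$ and for $b=a$, rotation gives a periodic Jacobi field with two zeros, so one of $\lambda_1,\lambda_2$ vanishes. At $b=c$ this cannot be $\lambda_1$, or both would be positive at $b=a$. Thus $\lambda_2(\gamma_y)=0$ if $b=c$, and $\lambda_2(\gamma_y)>0$ if $b>c$.

\smallskip\noindent\emph{The index of $\eta$.}
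If $b=c$, then $\eta$ is congruent to $\gamma_y$ and has $\lambda_2=0$. If $b>c$ and $\eta=\gamma_z$, then $K'(c^2)\ge0$. So $1<\nu\le2$, and \eqref{sign} gives $\lambda_2<0\le\lambda_3$.

Suppose $\eta\ne\gamma_z$. Shifting the phase of $q_1$ moves $\eta$ through closed geodesics. The resulting normal Jacobi field $Y$ vanishes exactly at the four points where $p_1=0$, so $0\in\{\lambda_3,\lambda_4\}$. The half-turns about the $x$- and $y$-axes reverse $\eta$, so $\kappa$ is even about $P$ and about $P'$. Hence the first Dirichlet eigenfunction of the arc $PP'$ extends by odd reflection to a periodic eigenfunction with four zeros. It is independent of $Y$, since $Y(P)\neq0$. Its eigenvalue is nonnegative, since the arc is minimizing. Therefore $\lambda_2<\lambda_3=0$.

\smallskip\noindent\emph{Minimality.}
We show that every closed geodesic $\gamma$ has length at least $\ell(\eta)$, unless it is congruent to an iterate of a principal ellipse and has $\lambda_2>0$. Since $\ell(\eta)\ge I(h_0)\ge\ell_x$, this proves both remaining assertions. Recall that $K\ge\ell(\eta)$ on $[c^2,b^2]$. On a regular torus, $\gamma$ has length $\Lambda(h)$, where $\Lambda=mI_1+nI_2$ for positive integers $m,n$ with $mT_1=nT_2$. In particular $m>n$.

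If $h<b^2$, it follows that $\ell(\gamma)\ge K(h)$, and this is also true for the iterates of $\gamma_z$.

If $h=b^2$, then $\gamma$ is congruent to an iterate of $\gamma_y$. A multiple cover has length at least $2I(b^2)\ge K(b^2)$. The simple cover has $\lambda_2>0$ or is congruent to $\eta$.

If $b^2<h<a^2$, then $\Lambda'(h)=0$. If $b^2<h=a^2$, then $\gamma=\gamma_x^m$ has length $\Lambda(h)$ with $n=1$, and by \eqref{sign} the condition $\lambda_2\le0$ means $\Lambda'(h)=mT_1-T_2\ge0$. In both cases $m>n$, and Lemma~\ref{actions}(c) gives $\Lambda'\ge0$ on $(b^2,h]$. Hence $\ell(\gamma)\ge\Lambda(b^2)\ge K(b^2)$.
\end{proof}

\end{document}
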